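# A finite-dimensional proof of the representer theorem for generalized total variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unser, Fageot and Ward proved that, when $\|Lf\|_{\mathcal M}$ is minimized under convex constraints on $M$ linear measurements, the solution set is the closed convex hull of its extreme points, and these are $L$-splines with at most $M$ knots. We prove the whole theorem in about a page, with the sharp bound $M-\dim\ker L$. The only results quoted are three textbook facts about convex sets in $\mathbb R^r$. The proof needs no stable right inverse of $L$ and no Banach structure on the native space. It does not use the theorems of Banach–Alaoglu, Krein–Milman or Dubins–Klee.

## 1. Known proofs and what is new

The main theorem of Unser, Fageot and Ward [1, Theorem 1] makes three assertions: solutions exist, extreme solutions are splines with few knots, and the extreme solutions generate all solutions. (We follow the arXiv numbering of [1].) It extends a theorem of Fisher and Jerome [2] for bounded domains.

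**The original proof** first constructs a stable right inverse of $L$, a Banach structure on the native space, and a predual [1, Theorems 3–6]. It then transfers the problem to measures. There it applies Banach–Alaoglu, Krein–Milman and the perturbation argument of Fisher and Jerome [1, Theorem 7]. For equality constraints, a further reduction lowers the number of knots from $M$ to $M-N_0$, where $N_0=\dim\ker L$ [1, Theorem 2].

**Later work** gives the bound $M-N_0$ for general data terms [3–6].

- Flinth and Weiss [3] use a pseudo-inverse, discretization and a weak\* limit. Bredies and Carioni [6] use a quotient space, convex duality, Krein–Milman and Carathéodory. Both arguments produce one sparse solution rather than a description of all solutions.
- Boyer, Chambolle, De Castro, Duval, de Gournay and Weiss [5] give the most economical route I know to the statement about all extreme points; see also [7, 8]. It uses the Dubins–Klee theorem on sections of convex sets, a quotient by $\ker L$, and the extreme points of the quotient ball. Existence and the convex-hull assertion must still be supplied by weak\* compactness and Krein–Milman.

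**What is new** is a proof of all three assertions that does not pass through infinite-dimensional compactness.

1. Existence and the convex-hull assertion both come from one elementary lemma. Applied to the measurements, it gives a solution. Applied to the measurements together with finitely many test functionals, it shows that spline solutions are dense in the solution set. Each spline solution lies in a finite-dimensional face, where Minkowski's theorem applies. The native-space theory is therefore not needed.
2. The knots are counted in the native space itself, together with the null space. One linear-independence argument gives $M-N_0$ for every constraint set, with no quotient or second reduction.
3. As by-products, we identify the unclosed convex hull of the extreme points, and we cover admissible operators for which the native-space theory of [1] fails (Section 4).

The individual devices are classical. The lemma is the moment-space argument found in Richter [11], used for $\ell_1$ regularization by Rosset et al. [12]. The perturbation in Step 2 is that of Fisher and Jerome [2], written in the symmetric form $(1\pm g)w$ used by Douglas [10].

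## 2. Setting and statement

Let $\mathcal M$ be the space of finite signed Borel measures on $\mathbb R^d$, with norm
$$\|w\|=|w|(\mathbb R^d)=\sup\Big\{\int h\,dw:\ h\in C_0(\mathbb R^d),\ \|h\|_\infty\le1\Big\}.$$
Let $L_{\infty,\alpha}$ be the space of functions $f$ for which $(1+|x|)^{-\alpha}f$ is essentially bounded.

**Operators and splines.** As in [1], a linear operator $L$ is *spline-admissible* if:

- it is shift-invariant;
- it has a Green's function $\rho\in L_{\infty,n_0}$, so that $L\rho=\delta_0$, where $n_0\in\mathbb N$ is the least such growth exponent of $\rho$;
- its null space $N=\{p\in L_{\infty,n_0}:Lp=0\}$ has a finite basis $p_1,\dots,p_{N_0}$.

Its native space is $X=\{f\in L_{\infty,n_0}:Lf\in\mathcal M\}$.

A *spline* is an $s\in X$ with $Ls=\sum_{k=1}^K a_k\delta_{x_k}$ for finitely many distinct knots $x_k$. Since $L\rho(\cdot-x)=\delta_x$, the splines are exactly the functions
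$$s=\sum_{k=1}^K a_k\,\rho(\cdot-x_k)+\sum_{n=1}^{N_0}b_np_n,\qquad\text{and then}\quad \|Ls\|=\sum_{k=1}^K|a_k|. \tag{1}$$

**The weak\* topology.** Fix linear functionals $\phi=(\phi_1,\dots,\phi_{N_0})$ on $X$ that are biorthogonal to the $p_n$. By definition, the space $C_L=L^*C_0\oplus\operatorname{span}\{\phi_n\}$ of [1] consists of the functionals
$$f\longmapsto\int h\,d(Lf)+c\cdot\phi(f),\qquad h\in C_0(\mathbb R^d),\ c\in\mathbb R^{N_0}, \tag{2}$$
with norm $\|h\|_\infty+|c|$. The weak\* topology on $X$ is the weakest one that makes these functionals continuous. Its continuous linear functionals are exactly those in $C_L$.

**Solving $Lu=w$.** We use the following property once.

> **(R)** Every compactly supported $w\in\mathcal M$ equals $Lu$ for some $u\in X$.

One simply takes $u=\rho*w$, which lies in $L_{\infty,n_0}$ because $w$ has compact support. To check that $Lu=w$, let $L$ act in the usual way, by transposition (cf. [9, Definition 2]). That is, $\langle Lf,\varphi\rangle=\int f\,L^*\varphi$ on a space $L_{\infty,\alpha}$ containing $\rho$, with $(1+|x|)^\alpha L^*\varphi$ integrable for each Schwartz function $\varphi$. Then Fubini's theorem gives
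$$\langle Lu,\varphi\rangle=\int\langle L\rho(\cdot-y),\varphi\rangle\,dw(y)=\int\varphi\,dw .$$

If $L$ is instead regarded as an abstract linear map, (R) follows from the identity $X=(C_L)'$ written into Hypothesis 2 of [1, Theorem 1]. Indeed, the bounded functional $(h,c)\mapsto\int h\,dw$ on $C_L$ is then represented by some $u\in X$, and this says that $Lu=w$.

So on either reading, (R) adds nothing to the hypotheses of [1]. We do not otherwise assume that $X=(C_L)'$.

**Theorem.** *Let $L$ be spline-admissible and satisfy* (R). *Let $\nu:X\to\mathbb R^M$ be linear, weak\*-continuous and injective on $N$. Let $\mathcal C\subset\mathbb R^M$ be a compact convex set that meets $\nu(X)$. Put*
$$\beta=\inf\{\|Lf\|:\ f\in X,\ \nu(f)\in\mathcal C\},\qquad V=\{f\in X:\ \nu(f)\in\mathcal C,\ \|Lf\|\le\beta\}.$$
*Then:*

**(a)** *The convex solution set $V$ is nonempty.*

**(b)** *Every extreme point of $V$ is a spline* (1) *with $K\le M-N_0$ and $\sum_k|a_k|=\beta$.*

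**(c)** *The convex hull of the extreme points of $V$ is exactly the set of splines in $V$.*

**(d)** *The weak\* closure of this convex hull is $V$.*

This contains Theorem 1 of [1] and, for $\mathcal C=\{y\}$, its Theorem 2. The "convex hull" in [1, Theorem 1] means the weak\*-closed convex hull. That is what [1, Appendix D] proves, and Example 1 below shows that the closure is necessary.

## 3. Proof

We quote three facts about $\mathbb R^r$ [13, Theorem 17.2, Theorem 11.5, Corollary 18.5.1].

- **Carathéodory.** The convex hull of a compact set is compact.
- **Separation.** A closed convex set is the intersection of the closed half-spaces containing it.
- **Minkowski.** A compact convex set is the convex hull of its extreme points.

The lemma says that finitely many functionals cannot distinguish a function from a spline of no greater cost.

**Lemma.** *Let $\Psi:X\to\mathbb R^r$ have components in $C_L$. There is a compact set $B\subset\mathbb R^r$ such that, for every $t\ge0$,*
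$$\{\Psi f:\ f\in X,\ \|Lf\|\le t\}\;=\;tB+\Psi(N)\;=\;\{\Psi s:\ s\text{ a spline},\ \|Ls\|\le t\}.$$

*Proof.* By (2), $\Psi f=\int h\,d(Lf)+P\phi(f)$ for some $h\in C_0(\mathbb R^d;\mathbb R^r)$ and some matrix $P$. The columns of $P$ are the vectors $\Psi p_n$, so
$$\Psi f-\int h\,d(Lf)\in\Psi(N)\qquad\text{for all } f\in X. \tag{3}$$
The set $\{0\}\cup\{\pm h(x):x\in\mathbb R^d\}$ is compact, because $h$ is continuous and vanishes at infinity. Let $B$ be its convex hull, which is compact by Carathéodory.

If $\|Lf\|\le t$, then for every $\xi\in\mathbb R^r$,
$$\xi\cdot\int h\,d(Lf)\;\le\; t\sup_x|\xi\cdot h(x)|\;=\;\max_{z\in tB}\,\xi\cdot z .$$
By separation, $\int h\,d(Lf)\in tB$. With (3), this puts the first set inside the second.

Any $z\in tB$ is a finite sum $\sum a_kh(x_k)$ with $\sum|a_k|\le t$. By (3), $\Psi$ maps the splines $\sum a_k\rho(\cdot-x_k)+p$, for $p\in N$, onto $z+\Psi(N)$. So the second set lies inside the third, which plainly lies inside the first. ∎

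**Step 1: existence.** Choose $f_j$ with $\nu(f_j)\in\mathcal C$ and $t_j=\|Lf_j\|\to\beta$. The Lemma with $\Psi=\nu$ gives $v_j\in B$ such that $\nu(f_j)-t_jv_j\in\nu(N)$. Along a subsequence, $\nu(f_j)\to z\in\mathcal C$ and $v_j\to v\in B$. The subspace $\nu(N)\subset\mathbb R^M$ is closed, so $z\in\beta B+\nu(N)$. By the Lemma, $z=\nu(s)$ for some $s$ with $\|Ls\|\le\beta$. This proves (a).

**Step 2: counting knots.** Let $f$ be an extreme point of $V$ and put $w=Lf$. Take any $K$ distinct points of $\operatorname{supp}w$, and surround them by disjoint open balls $E_1,\dots,E_K$. The measures $1_{E_k}w$ are nonzero, and (R) gives $u_k\in X$ with $Lu_k=1_{E_k}w$. These measures are linearly independent and $Lp_n=0$, so
$$U=\operatorname{span}\{u_1,\dots,u_K,\,p_1,\dots,p_{N_0}\}$$
has dimension $K+N_0$.

We claim that $\nu$ is injective on $U$. Let $u\in U$ satisfy $\nu(u)=0$. Then $Lu=gw$ for a function $g=\sum c_k1_{E_k}$, and after rescaling $u$ we may assume $|g|\le1$. Hence
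$$\|L(f+u)\|+\|L(f-u)\|=\int(1+g)\,d|w|+\int(1-g)\,d|w|=2\beta .$$
Since $\nu(f\pm u)=\nu(f)\in\mathcal C$, each term on the left is at least $\beta$. So both equal $\beta$, and $f\pm u\in V$. As $f$ is extreme, $u=0$.

It follows that $K+N_0\le M$. Thus $\operatorname{supp}w$ has at most $M-N_0$ points, and (1) gives (b).

**Step 3: spline solutions.** Let $s\in V$ be a spline with knot set $T$, and let $V_T$ be the set of splines in $V$ whose knots lie in $T$. The splines with knots in $T$ form a finite-dimensional space. On it, $\|Lf\|+|\nu(f)|$ is a norm, because $\nu$ is injective on $N$. The set $V_T$ is convex, and it is closed and bounded in this norm. By Minkowski, $s$ is a convex combination of extreme points of $V_T$.

These points are also extreme in $V$. Indeed, if $f\in V_T$ is the midpoint of $f_1,f_2\in V$, then
$$2\beta=2|Lf|(T)\le|Lf_1|(T)+|Lf_2|(T)\le\|Lf_1\|+\|Lf_2\|=2\beta .$$
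So $Lf_1$ and $Lf_2$ have no mass outside $T$, that is, $f_1,f_2\in V_T$.

Conversely, by (b), every convex combination of extreme points of $V$ is a spline in $V$. This proves (c).

**Step 4: all solutions.** Let $f\in V$ and $\psi_1,\dots,\psi_r\in C_L$. Apply the Lemma to $\Psi=(\nu,\psi_1,\dots,\psi_r)$ with $t=\beta$. It gives a spline $s$ with
$$\|Ls\|\le\beta,\qquad \nu(s)=\nu(f),\qquad \psi_i(s)=\psi_i(f)\quad(1\le i\le r).$$
The first two conditions give $s\in V$. So every weak\* neighbourhood of $f$ contains a spline in $V$.

Finally, $V$ is weak\*-closed. It is defined by the closed conditions $\nu(f)\in\mathcal C$ and $\int h\,d(Lf)\le\beta$ for all $h\in C_0$ with $\|h\|_\infty\le1$. Together with (c), this proves (d). ∎

## 4. Three examples on the scope of the statement

Nothing in this section is used in the proof.

**Example 1: the closure is necessary.** Let $L=D$ be the derivative on $\mathbb R$, so that $N$ consists of the constants. Put
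$$h(x)=\max\{0,\,1-\operatorname{dist}(x,[0,1])\},\qquad \phi(f)=\int_{-1}^0f,$$
$$\nu(f)=\Big(\phi(f),\int h\,d(Df)\Big),\qquad \mathcal C=\{(0,1)\}.$$
Then $\beta=1$, and $V$ is the set of distribution functions of probability measures on $[0,1]$. Its extreme points are unit steps, with exactly $M-N_0=1$ knot. A continuous distribution function in $V$ is not a finite convex combination of them.

**Example 2: some property such as (R) is necessary.** In Example 1, restrict $D$ to the span of the Schwartz functions, the splines, and the translates of the Cantor function $G$. The three algebraic conditions of admissibility still hold on this artificial domain.

Suppose that $G$ is the midpoint of two solutions $f_1,f_2$. Then $0\le Df_i\le2DG$, so $Df_i$ has no atomic or absolutely continuous part. It is therefore a finite combination of translates of $DG$, supported in $[0,1]$. Considering the leftmost and rightmost translates shows that it is a multiple of $DG$. The constraints then give $f_i=G$.

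So $G$ is an extreme solution that is not a spline. The theorem of [1] must therefore be read in a way that excludes such domains, as both readings in Section 2 do.

**Example 3: the native-space theory can fail while the theorem holds.** Let $\operatorname{Ai}$ be the Airy function, with Fourier transform $e^{i\omega^3/3}$. Set
$$\rho(x)=\operatorname{Ai}(x)-\operatorname{Ai}''(x)=(1-x)\operatorname{Ai}(x),\qquad \hat\rho(\omega)=(1+\omega^2)\,e^{i\omega^3/3},$$
and let $L$ be the Fourier multiplier $1/\hat\rho$.

Both $\hat\rho$ and $1/\hat\rho$ are smooth, and all their derivatives are polynomially bounded. Hence $L$ is a real, shift-invariant automorphism of $\mathcal S$ and of $\mathcal S'$, with $L\rho=\delta_0$ and $N=\{0\}$. The Airy function decays rapidly at $+\infty$ and oscillates with amplitude asymptotic to $\pi^{-1/2}|x|^{-1/4}$ at $-\infty$. So $\rho$ is unbounded and $n_0=1$. Thus $L$ is spline-admissible and acts by transposition, and our Theorem applies.

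However, $L:X\to\mathcal M$ is not onto. If it were, the closed graph theorem would make $L^{-1}:\mathcal M\to L_{\infty,1}$ bounded. Since $\rho$ is continuous, we would get
$$|\rho(-y)|\le\|\rho(\cdot-y)\|_{L_{\infty,1}}=\|L^{-1}\delta_y\|_{L_{\infty,1}}\le\|L^{-1}\|\qquad\text{for all }y,$$
which is false.

For this operator, the stable right inverse of [1, Theorem 5] does not exist. The identity $X=(C_L)'$ of [1, Theorem 6] also fails, since by the argument of Section 2 it would make $L$ onto. Those auxiliary results need a hypothesis beyond admissibility; the later construction [9] assumes continuity of a pseudo-inverse. The proof in Section 3 needs no such hypothesis.
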